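# Discrete groups of invertible operators and K-theory of C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang showed that the K-groups of a unital C\*-algebra $A$ are the homotopy groups of a restricted Grassmann space, and of the group $GL^p_r(A)$ of invertible operators on $\mathcal H_A$ that essentially commute with a projection $p$. We show that the topology of this group can be discarded. For every C\*-algebra $A$, and for $G=GL^p_r(A)$ or its unitary subgroup, the map $BG^\delta\to BG$ is acyclic. For $\sigma$-unital $A$ this gives $K_k(A)\cong\pi_{k+1}((BG^\delta)^+)$ for all $k\ge0$, and a relative formula holds with no hypothesis on $A$. The proof applies to the invertible and unitary groups of every unital properly infinite C\*-algebra.

## 1. Introduction

Let $A$ be a nonzero C\*-algebra. Neither a unit nor any countability is assumed. Put $B=A\otimes\mathcal K$ and $M=M(B)$, and identify these with the compact and the adjointable operators on the standard module $\mathcal H_A$ [Kas]. Topological K-groups are indexed modulo 2.

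Fix a projection $p$ on $\mathcal H_A$ with $p\sim1\sim1-p$. These equivalences let us write operators as elements of $M_2(M)$, with $p=\mathrm{diag}(1,0)$. The operators commuting with $p$ modulo compacts form the C\*-algebra
$$D=\begin{pmatrix}M&B\\B&M\end{pmatrix}.$$
As in [Zh], its invertible and unitary groups are denoted by $GL^p_r(A)$ and $U^p_r(A)$, and
$$[p]_0=\{upu^*:u\in U^p_r(A)\}.$$
A *K-skeleton unitary* is a unitary whose off-diagonal entries are partial isometries in $B$. The upper left entry of $x\in GL^p_r(A)$ is invertible modulo $B$, so the boundary map of K-theory defines a homomorphism $\mathrm{Ind}:GL^p_r(A)\to K_0(A)$.

For unital $A$, Zhang factors every $x\in GL^p_r(A)$ through a K-skeleton unitary and proves
$$\pi_k([p]_0)\cong\pi_k(GL^p_r(A))\cong K_k(A)$$
in the norm topology [Zh, 2.1–2.3]. We shall recover all these groups from the group multiplication alone.

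For a topological group $G$, let $G^0$ be the identity path component and $G^\delta$ the underlying discrete group. Homology has integer coefficients unless others are shown. A map $X\to Y$ of connected spaces is *acyclic* if its homotopy fibre has the homology of a point. Equivalently, it is an isomorphism in homology with coefficients in $\mathbb Z[\pi_1Y]$. It is then an isomorphism for every local system on $Y$, and it identifies $Y$ with Quillen's plus construction $X^+$ for the kernel of $\pi_1X\to\pi_1Y$ [HH].

## 2. Factorizations, homology and K-theory

We first remove the hypothesis on $A$ from the factorization theorem and from the computation for $[p]_0$. This step needs only standard K-theory [Bl] and the fibration used in [Zh].

**2.1. Theorem.** *Let $A$ be arbitrary.*

(i) *$\pi_k([p]_0)\cong K_k(A)$ for all $k\ge0$. For $k=0$, the component of $upu^*$ corresponds to $\mathrm{Ind}(u)$.*

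(ii) *An element $x\in GL^p_r(A)$ has a factorization*
$$x=(1+k)\begin{pmatrix}z_1&0\\0&z_2\end{pmatrix}w,$$
*with $w$ a K-skeleton unitary and $1+k$ in the identity component of the invertibles in $1+M_2(B)$, if and only if $\mathrm{Ind}(x)=[r_2]-[r_1]$ for projections $r_1,r_2\in B$.*

*Proof.* (i) Let $\mathcal P$ be the space of projections in $p+M_2(B)$, and $V$ the group of unitaries in $1+M_2(B)$. Nearby $q,q'\in\mathcal P$ are conjugate by the polar part of $q'q+(1-q')(1-q)$. Thus the components of $\mathcal P$ are the $V^0$-orbits, and the orbit maps have local sections.

By functional calculus every component meets some $\mathcal P_n=\mathcal P\cap(p+M_2(M_n(A)))$. This is the space of projections in $M_{2n}(A^+)$ with scalar part $1_n\oplus0_n$.

The map $q\mapsto[q]-[p]$ from $\pi_0\mathcal P$ to $K_0(A)$ is onto, by the definition of $K_0$. Suppose that $q,q'\in\mathcal P_n$ have the same class. After increasing $n$, there is a unitary path $w_t$ in $M_{2n}(A^+)$ with $w_0=1$ and $w_1qw_1^*=q'$. Let $c_t$ be its scalar part. Then $c_t^*w_tqw_t^*c_t$ joins $q$ to $c_1^*q'c_1$ in $\mathcal P_n$, and $c_1$ lies in the connected group $U(n)\times U(n)$. Hence $\pi_0\mathcal P\cong K_0(A)$.

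For any projection $r$ over $A^+$, Kasparov's stabilization theorem gives $r\oplus1\sim1$ in $M(A^+\otimes\mathcal K)$, and so in $M$. Therefore each $q\in\mathcal P_n$ equals $upu^*$ for a unitary $u\in M_2(M)$. Since $up-pu=(q-p)u$ is compact, $u\in D$. It follows that $\mathcal P=[p]_0$.

If $u\in U^p_r(A)$ lifts $\mathrm{diag}(v,v')$, and $w$ is a unitary lift of $\mathrm{diag}(v,v^*)$, then $upw^*\in p+M_2(B)$. This partial isometry gives
$$[upu^*]-[p]=[wpw^*]-[p]=\mathrm{Ind}(u).$$

Finally, the stabilizer of $p$ in $V$ consists of two copies of the group of unitaries in $1+B$. On $\pi_j$, its inclusion in $V$ is the addition map $K_{j+1}(A)^2\to K_{j+1}(A)$. For $k\ge1$ the homotopy sequence gives
$$\pi_k(\mathcal P,p)\cong\ker\big(K_k(A)^2\to K_k(A)\big)\cong K_k(A).$$

(ii) The first two factors have index zero. A K-skeleton unitary $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ has index $[cc^*]-[bb^*]$. This proves necessity.

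For sufficiency take $r_1,r_2\in M_n(A)$. By stabilization there is $a\in M$ with $a^*a=1-r_2$ and $aa^*=1-r_1$. Then
$$w=\begin{pmatrix}a&r_1\\r_2&a^*\end{pmatrix}$$
is a K-skeleton unitary with the same index as $x$. Write the polar decomposition $xw^*=e^hu$, with $h=h^*\in D$. By (i), $u=u_0z$ with $u_0\in V^0$ and $z$ diagonal. If $h_0$ is the diagonal part of $h$, then
$$x=(e^hu_0e^{-h_0})(e^{h_0}z)\,w.$$
The path $e^{th}u_0e^{-th_0}$ joins the first factor to $u_0$ inside $1+M_2(B)$. ∎

The next statement is our main result.

**2.2. Theorem.** *Let $A$ be arbitrary, let $G$ be $GL^p_r(A)$ or $U^p_r(A)$, and let $P\subset G$ be the subgroup commuting with $p$.*

(i) *The map $BG^\delta\to BG$ is acyclic. The group $G^0$ is perfect, and it is the subgroup generated by the elements of order two. The same holds for $P$.*

(ii) *Form plus constructions with respect to the subgroups generated by the elements of order two. The homotopy fibre of*
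$$(BP^\delta)^+\longrightarrow(BG^\delta)^+$$
*is weakly equivalent to $[p]_0$. Its $k$th homotopy group is therefore $K_k(A)$.*

(iii) *If $A$ is $\sigma$-unital, then $P^\delta$ is acyclic, $G^0=[G,G]=\ker\mathrm{Ind}$, and*
$$\pi_{k+1}\big((BG^\delta)^+\big)\cong\pi_k(G)\cong K_k(A)\qquad(k\ge0).$$

We deduce it from a general theorem, proved in §§3–4. Recall that a unital C\*-algebra is *properly infinite* if it contains isometries $s_1,s_2,\dots$ with mutually orthogonal ranges.

**2.3. Theorem.** *Let $R$ be a unital properly infinite C\*-algebra, and let $G$ be its invertible group or its unitary group, with the norm topology. Then $BG^\delta\to BG$ is acyclic. Moreover, $G^0$ is perfect and is generated by the elements of order two in $G$.*

*Proof of 2.2 from 2.3.* The algebras $D$ and $M\oplus M$ contain a unital copy of $\mathcal L(\ell^2)$. They are therefore properly infinite, which gives (i).

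By (i), the map in (ii) is identified with $BP\to BG$. Polar decomposition reduces the computation of its homotopy fibre to the unitary case. There $G\to[p]_0$ is a principal $P$-bundle, so the homotopy fibre is $[p]_0$. Now apply 2.1(i).

For $\sigma$-unital $A$, the unitary group of $M$ is contractible [Min, CH]. Hence $P$ is contractible, and $\pi_k(G)\cong K_k(A)$, by the index when $k=0$. In particular $G/G^0$ is abelian. Since $G^0$ is perfect, it equals $[G,G]$. The remaining assertions follow from (i). ∎

## 3. Fragmentation in unitary groups

**3.1. The homotopy fibre.** Let $S(G)$ be the simplicial set of continuous maps $\Delta^n\to G$, modulo left multiplication by constants. It has one vertex, and it is a model for the homotopy fibre of $BG^\delta\to BG$ [Mil]. For subgroups $F,F'$ we have $S(F)\subset S(G)$ and $S(F)\cap S(F')=S(F\cap F')$.

Conjugation by $c\in G^0$ acts on $S(G)$ as right multiplication by $c^{-1}$. It therefore acts trivially on homology.

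By a *$G$-field* on a finite simplicial complex $Z$ we mean a family of continuous maps $f_\sigma:\sigma\to G$, one for each closed simplex, such that $f_\sigma|_\rho$ is a constant left multiple of $f_\rho$ whenever $\rho\subset\sigma$. The singular simplices that lie in closed simplices of $Z$ compute $H_*(Z)$. Composing them with the $f_\sigma$ gives a map $H_*(Z)\to H_*(S(G))$, which does not change when $Z$ is subdivided.

Given a subgroup $F$ and a subcomplex $Z_0$, we call $f$ a *$(G,F)$-field on $(Z,Z_0)$* if $f_\sigma$ takes values in one left coset of $F$ for each $\sigma\subset Z_0$. Two observations will be used.

(a) Every class in $H_d(S(G),S(F))$ comes from a $(G,F)$-field with $\dim Z\le d$. Indeed, the simplices of a relative cycle and their faces form a finite $\Delta$-complex. Take its second barycentric subdivision.

(b) If $h:Z\to G$ equals $1$ on $Z_0$ and is homotopic to $1$ relative to $Z_0$, then $f$ and $fh=(f_\sigma h)_\sigma$ induce the same map on relative homology. The prism operator supplies the chain homotopy.

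**3.2. Fragmentation lemma.** *Let $\mathfrak A$ be a unital Banach algebra with a continuous involution $\sharp$, and put $G=\{g:g^\sharp g=gg^\sharp=1\}$. Let $e=e^\sharp=e^2$, and let $x_1,\dots,x_N\in\mathfrak Ae$ satisfy*
$$x_i^\sharp x_j=\gamma_{ij}e,$$
*where $\gamma$ is a real symmetric matrix whose principal minors are all nonzero. Put*
$$G_i=\{g\in G:gx_i=x_i\},\qquad F=\bigcap_iG_i,\qquad T=\bigcup_iS(G_i).$$
*Assume $N\ge2^{d+1}-1$, and let $f$ be a $(G,F)$-field on $(Z,Z_0)$ with $\dim Z\le d$. Then there is $h$ as in 3.1(b) such that, on each simplex of a subdivision of $Z$, the field $fh$ takes values in one left coset of some $G_i$. Consequently the map*
$$H_d(S(G),S(F))\longrightarrow H_d(S(G),T)$$
*is zero.*

*Proof. Step 1: prescribing inner products.* For $I\subset\{1,\dots,N\}$, let $X_I$ be the row $(x_i)_{i\in I}$, and let $\gamma_I$ be the corresponding principal submatrix. Let $j\notin I$. We construct a continuous $\mathfrak Ae$-valued map $\Phi=\Phi_{I,j}$, defined on rows $Y=(y_i)_{i\in I}$ near $X_I$ in $(\mathfrak Ae)^I$, such that
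$$\Phi(X_I)=x_j,\qquad y_i^\sharp\Phi(Y)=\gamma_{ij}e,\qquad\Phi(Y)^\sharp\Phi(Y)=\gamma_{jj}e.\tag{1}$$

For $I=\emptyset$ take $\Phi=x_j$. Otherwise let $b$ be the column $(\gamma_{ij}e)_{i\in I}$, and set
$$z=x_j-Y(Y^\sharp Y)^{-1}Y^\sharp x_j,\qquad m=\gamma_{jj}e-b^\sharp(Y^\sharp Y)^{-1}b.$$
At $Y=X_I$ we have $z^\sharp z=m=\mu e$, where $\mu=\det\gamma_{I\cup\{j\}}/\det\gamma_I\ne0$. Taking roots by the binomial series in $e\mathfrak Ae$, define
$$\Phi(Y)=Y(Y^\sharp Y)^{-1}b+z\,(z^\sharp z/\mu)^{-1/2}(m/\mu)^{1/2}.$$
The identities (1) follow from $Y^\sharp z=0$. No condition is imposed on the inner products among the $y_i$.

*Step 2: parallel sections.* Let $\eta>0$. Subdivide $Z$ barycentrically, at least once, until
$$\|f_\sigma(s)^{-1}f_\sigma(t)-1\|<\eta\qquad(s,t\in\sigma).$$
The vertices of a barycentric subdivision are coloured by dimensions $0,\dots,d$, with distinct colours on each simplex. Label a simplex $\tau$ by its set of colours, and regard this label as a number $\ell(\tau)\le N$. Distinct faces of one simplex have distinct labels. Write $x_\tau=x_{\ell(\tau)}$.

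By induction on $\dim\tau$ we define an $\mathfrak Ae$-valued function $y_\tau$ on the closed star $\mathrm{St}(\tau)=\bigcup_{\sigma\supset\tau}\sigma$. At the barycentre $\hat\tau$, apply Step 1 with $j=\ell(\tau)$ and with $I$ the set of labels of the proper faces:
$$y_\tau(\hat\tau)=\Phi\big((y_\rho(\hat\tau))_{\rho\subsetneq\tau}\big).$$
Extend by
$$y_\tau(t)=f_\sigma(t)^{-1}f_\sigma(\hat\tau)\,y_\tau(\hat\tau)\qquad(t\in\sigma\supset\tau).$$
These formulas agree on intersections, because $f$ is a field.

The induction has at most $d+1$ stages and involves only finitely many maps $\Phi_{I,j}$. So it is defined for small $\eta$, and $\sup\|y_\tau-x_\tau\|\to0$ as $\eta\to0$, with a bound independent of the subdivision.

The function $f_\sigma y_\tau$ is constant on each $\sigma\supset\tau$. As $f_\sigma$ is unitary, (1) gives
$$y_\rho^\sharp y_\tau=x_\rho^\sharp x_\tau\quad\text{on }\mathrm{St}(\tau),\qquad\text{whenever }\rho\subset\tau.\tag{2}$$
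If $\tau\subset\sigma\subset Z_0$, induction also gives $y_\tau=x_\tau$ on $\sigma$.

*Step 3: straightening.* Let $J$ be a flag of simplices with largest member $\tau_J$. On $\mathrm{St}(\tau_J)$, the rows $X=(x_\tau)_{\tau\in J}$ and $Y=(y_\tau)_{\tau\in J}$ have the same Gram matrix $\gamma_Je$, by (2). Put
$$a_J=Y\gamma_J^{-1}X^\sharp+(1-Y\gamma_J^{-1}Y^\sharp)(1-X\gamma_J^{-1}X^\sharp).$$
Then $a_JX=Y$ and $a_J^\sharp Y=X$. Also $a_J=1$ wherever $Y=X$.

Flags are the vertices of the second barycentric subdivision $Z''$. The barycentric coordinate $\lambda_J$ is supported in $\mathrm{St}(\tau_J)$, so
$$a=\sum_J\lambda_Ja_J$$
is continuous on $Z$. It equals $1$ on $Z_0$, and it is uniformly close to $1$ when $\eta$ is small. Hence
$$h=a(a^\sharp a)^{-1/2}$$
takes values in $G$. Replacing $a$ by $1+r(a-1)$, for $0\le r\le1$, gives a homotopy from $1$ to $h$ relative to $Z_0$.

A simplex of $Z''$ is a chain of flags $J_0\subset\dots\subset J_k$, and it lies in $\sigma=\tau_{J_k}$. Choose $\tau\in J_0$. Since $\tau$ belongs to every flag in the chain, $ax_\tau=y_\tau$ and $a^\sharp y_\tau=x_\tau$ on this simplex. Thus $a^\sharp ax_\tau=x_\tau$, and so $hx_\tau=y_\tau$. It follows that $f_\sigma hx_\tau$ is constant there. In other words, $f_\sigma h$ takes values in one left coset of $G_{\ell(\tau)}$.

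The last assertion now follows from 3.1(a) and (b). ∎

**3.3. Unions.** For nonempty $I$ write $G_I=\bigcap_{i\in I}G_i$. Induction on $N$ with the Mayer–Vietoris sequence gives two further facts.

(a) Let $d\ge1$. If $\tilde H_j(S(G_I))=0$ for all $I$ and all $j<d$, then $\tilde H_j(T)=0$ for $j<d$, and $\bigoplus_iH_d(S(G_i))\to H_d(T)$ is onto.

(b) If every inclusion $S(F)\to S(G_I)$ is a homology isomorphism, then so is $S(F)\to T$.

Both hold for any finite family of simplicial subsets and their intersections.

## 4. Properly infinite algebras

In this section $R$ is unital and properly infinite. Let $U_{n,n}(R)$ be the group preserving the hermitian form $\mathrm{diag}(1_n,-1_n)$. For the increasing unions $GL_\infty(R)$, $U_\infty(R)$ and $U_{\infty,\infty}(R)$ of matrix groups, $S$ denotes the union of the complexes of the finite stages.

We quote two theorems.

**(SW)** For every C\*-algebra $C$ and every $n\ge0$, the natural map $K_n^{\rm alg}(C\otimes\mathcal K)\to K_n(C\otimes\mathcal K)$ is an isomorphism [SW, Theorem 10.9].

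**(Ka)** For a unital ring with involution containing $1/2$, and $\varepsilon=\pm1$, let ${}_\varepsilon L_0$ be the Grothendieck group of nondegenerate $\varepsilon$-hermitian finitely generated projective modules. For $n\ge1$ let ${}_\varepsilon L_n=\pi_n(B{}_\varepsilon O^+)$, where ${}_\varepsilon O$ is the stable automorphism group of the hyperbolic forms. For $n\ge0$ there are natural exact sequences
$$K^{\rm alg}_{n+1}\to{}_\varepsilon\mathcal V_n\to{}_\varepsilon L_n\to K^{\rm alg}_n,\qquad K^{\rm alg}_{n+2}\to{}_\varepsilon L_{n+2}\to{}_\varepsilon\mathcal U_{n+1}\to K^{\rm alg}_{n+1},$$
and natural isomorphisms ${}_\varepsilon\mathcal V_n\cong{}_{-\varepsilon}\mathcal U_{n+1}$ [Ka].

Over a complex C\*-algebra, multiplying forms by $i$ identifies the two signs, and ${}_1O=U_{\infty,\infty}$. We therefore omit $\varepsilon$.

**4.1. Proposition.** *The complexes $S(GL_\infty(R))$ and $S(U_{\infty,\infty}(R))$ are acyclic.*

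*Proof.* Put $R_m=C(\Delta^m,R)$. Evaluation at a vertex, $\mathrm{ev}:R_m\to R$, is split by the constants. A tilde over a K- or L-group denotes the kernel of the map induced by $\mathrm{ev}$.

The formula $x\otimes e_{ij}\mapsto s_ixs_j^*$ defines a homomorphism $R_m\otimes\mathcal K\to R_m$. Its composite with the corner embedding is $x\mapsto s_1xs_1^*$. On projective modules this induces a functor isomorphic to the identity. Hence $K_n^{\rm alg}(R_m)$ injects into $K_n^{\rm alg}(R_m\otimes\mathcal K)$, and (SW) gives $\tilde K^{\rm alg}_n=0$ for all $n\ge0$. By (Ka), $\tilde L_{n+2}\cong\tilde L_n$.

Every finitely generated projective $R_m$-module is extended from $R$, and contracting $\Delta^m$ joins any nondegenerate form on it to a constant form. Two nearby forms $h,h'$ are isometric through $(h^{-1}h')^{1/2}$. Thus $\tilde L_0=0$.

The group $L_1$ is the abelianization of $U_{\infty,\infty}$. An element of $\tilde L_1$ is represented by some $g$ with $\mathrm{ev}(g)=1$. By contracting $\Delta^m$, we write $g$ as a product of elements close to $1$ with the same property. In a hyperbolic basis each of these factors as
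$$\begin{pmatrix}1&0\\c&1\end{pmatrix}\begin{pmatrix}a&0\\0&(a^*)^{-1}\end{pmatrix}\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad b^*=-b,\quad c^*=-c,\quad\mathrm{ev}(a)=1.$$
The last matrix is the commutator of $\mathrm{diag}(2,\frac12)$ with $\left(\begin{smallmatrix}1&b/3\\0&1\end{smallmatrix}\right)$, and the first is a commutator in the same way. The middle one is stably a product of commutators, since $\tilde K_1^{\rm alg}=0$. So $\tilde L_1=0$, and all $\tilde L_n$ vanish.

Let $\Gamma$ be $GL_\infty$ or $U_{\infty,\infty}$, regarded as a functor to discrete groups. We have shown that $B\Gamma(R)^+\to B\Gamma(R_m)^+$ is a weak equivalence for each $m$.

Consider the simplicial group $\Gamma(R_\bullet)$. Its group $\pi$ of components is abelian, because scalar permutations in the identity component move any two elements into disjoint blocks. The coefficient system $\mathbb Z[\pi]$ therefore descends to these plus constructions, and
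$$H_*(\Gamma(R);\mathbb Z[\pi])\longrightarrow H_*(\Gamma(R_m);\mathbb Z[\pi])$$
is an isomorphism for each $m$. By the spectral sequence of a bisimplicial set, $B\Gamma(R)\to B\Gamma(R_\bullet)$ is an isomorphism with these coefficients. Its homotopy fibre $S(\Gamma(R))$ is thus acyclic. ∎

The next step passes from indefinite to positive definite forms.

**4.2. Proposition.** *The complex $S(U_\infty(R))$ is acyclic.*

*Proof.* Let $d\ge2$ and $z\in H_{d-1}(S(U_q(R)))$. By 4.1 we may increase $q$ until $z$ vanishes in $S(U_{q,q}(R))$, where $U_q(R)$ acts on the positive summand.

Put $N=2^{d+1}-1$. Let $\gamma_{ii}=1$, and $\gamma_{ij}=2$ for $i\ne j$. The matrix $\gamma_I$ has the simple eigenvalue $2|I|-1$, and its other eigenvalues are $-1$.

Give $\Lambda=\mathbb C^N$, with basis $v_1,\dots,v_N$, the hermitian form $\langle v_i,v_j\rangle=-\gamma_{ij}$. For every nonempty $I$, the span $\Lambda_I$ of $\{v_i:i\in I\}$ is nondegenerate and has exactly one negative direction. So does $\Lambda$. Hence $\Lambda_I^\perp$ is positive definite.

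For $k\ge q$ consider the hermitian module
$$E=(\Lambda\otimes R^q)\oplus R^k,$$
where $R^q$ and $R^k$ carry their positive forms. Let $\mathfrak A=\mathrm{End}_R(E)$, with $\sharp$ the adjoint. Let $e$ be the orthogonal projection onto $v_1\otimes R^q$, and define $x_i\in\mathfrak Ae$ by $x_i(v_1\otimes\xi)=v_i\otimes\xi$. Then $x_i^\sharp x_j=\gamma_{ij}e$. In the notation of §3,
$$F=U_k(R),\qquad G_I=U\big((\Lambda_I^\perp\otimes R^q)\oplus R^k\big)\cong U_{(N-|I|)q+k}(R).$$

The group $G$ contains $U_{q,q}(R)$, acting on $(v_1\otimes R^q)\oplus R^q$. So the image of $z$ in $H_{d-1}(S(F))$ is the boundary of a class in $H_d(S(G),S(F))$. By 3.2, $z$ vanishes in $H_{d-1}(T)$.

Now pass to the union over $k$. Each inclusion $F\to G_I$ becomes an endomorphism $g\mapsto1_r\oplus g$ of $U_\infty(R)$. On each finite stage it is conjugate to the standard inclusion by a scalar unitary. By 3.1 it induces the identity on $H_*(S(U_\infty(R)))$. By 3.3(b), the inclusion of $S(U_\infty(R))$ in the union of the complexes $T$ is a homology isomorphism. Therefore $z$ vanishes in $S(U_\infty(R))$. ∎

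**4.3. Proof of Theorem 2.3.** Both groups have the form required in 3.2. For the unitary group take $\mathfrak A=R$ and $x_i=s_i$. For the invertible group take
$$\mathfrak A=R\oplus R,\qquad(a,b)^\sharp=(b^*,a^*),\qquad x_i=(s_i,s_i),$$
and identify $g$ with $(g,(g^*)^{-1})$. In both cases $e=1$ and $\gamma$ is the identity matrix.

Put $q_I=1-\sum_{i\in I}s_is_i^*$. Then $G_I$ is the unitary or invertible group of $q_IRq_I$. This corner is properly infinite, since it contains the isometries $s_{N+1}s_jq_I$ for $j\ge1$.

We prove $\tilde H_d(S(G))=0$ by induction on $d$, simultaneously for all $R$. The case $d=0$ is clear. For $d\ge1$ take $N=2^{d+1}-1$. The map $H_d(S(G))\to H_d(S(G),T)$ factors through $H_d(S(G),S(F))$, so it is zero by 3.2. Hence $H_d(T)\to H_d(S(G))$ is onto. By the inductive hypothesis and 3.3(a), the images of the groups $H_d(S(G_i))$ generate $H_d(S(G))$.

Fix $i$, and put $q=1-s_is_i^*$. The elements $t_0=q$ and $t_j=s_is_jq$, for $j\ge1$, satisfy $t_j^*t_k=\delta_{jk}q$. The formula
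$$g\longmapsto1+\sum_{j,k\ge0}t_j(g-1)_{jk}t_k^*$$
extends the inclusion $G_i\to G$ to $U_\infty(qRq)$ or $GL_\infty(qRq)$, continuously on each stage. By 4.1 and 4.2, the map $S(G_i)\to S(G)$ thus factors through an acyclic complex. So $H_d(S(G))=0$. This proves that $BG^\delta\to BG$ is acyclic.

Since $S(G^0)=S(G)$, the same holds for $G^0$. As $BG^0$ is simply connected, $G^0$ is perfect.

Let $W$ be the subgroup generated by the elements of order two. It is normal, and it lies in $G^0$, because $g^2=1$ implies $g=\exp(\pi i(1-g)/2)$.

For the reverse inclusion, apply 3.2 with $d=1$ to a path starting at $1$, with $Z_0$ its two endpoints. This shows that the groups $G_i^0$ generate $G^0$. With $q$ and $t_1$ as above, the symmetry
$$v=t_1+t_1^*+1-q-t_1t_1^*$$
lies in $W$, and $vG_iv$ commutes with $G_i$. So $G_i$ has abelian image in $G/W$. The group $G_i^0$ is perfect by the preceding paragraph, and hence lies in $W$. Thus $W=G^0$. ∎

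## 5. Low degrees and integer indices

**5.1. Corollary.** *Let $A$ be $\sigma$-unital, and regard $G=GL^p_r(A)$ or $U^p_r(A)$ as a discrete group. Then*
$$H_1(G)\cong K_0(A),\qquad H_2([G,G])\cong K_1(A).$$
*Every homomorphism from $G$ to an abelian group factors through the index. The group $G$ is acyclic if and only if $K_0(A)=K_1(A)=0$.*

*Proof.* The statements about $H_1$ and the index are contained in 2.2(iii). The homology of $[G,G]$ is that of the simply connected classifying space of $G^0$ in the norm topology. Its homotopy groups are given by 2.2(iii), and the remaining assertions follow from the Hurewicz theorem. ∎

**5.2. Special cases.** For $A=C(X)$ with $X$ compact, the abelianization of $G$ is $K^0(X)$, and the Schur multiplier of $[G,G]$ is $K^1(X)$.

For $A=\mathbb C$, the discrete group of operators of index zero has $H_1=H_2=0$ and $H_3\cong\mathbb Z$. All of its abstract central extensions therefore split. This contrasts with the Hilbert–Schmidt restricted group, which carries the central extension of Pressley and Segal [PS].

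**5.3. Remarks.**

(i) The assumption on $p$ cannot simply be omitted. Take $A=C[0,1]$, and use stabilization to choose $p$ with $p\mathcal H_A\cong C_0(0,1]$. Compression to $p$ maps the essential commutant of $p$ unitally to the nonzero commutative algebra $C_b(0,1]/C_0(0,1]$. The scalars survive in this quotient, so $G^0$ is not perfect.

(ii) The map $U^p_r(A)\to[p]_0$ is a weak equivalence exactly when the unitary group of $M(A\otimes\mathcal K)$ is weakly contractible. We do not know whether this holds for every $A$. This is the only reason for the hypothesis in 2.2(iii), and for the relative form of 2.2(ii).

(iii) The closest earlier results on these discrete groups are the following. De la Harpe and McDuff proved that the invertible and unitary groups of an infinite-dimensional Hilbert space are acyclic [HM]. The assertion about $P$ in 2.2(iii) extends this to $\mathcal H_A$. Commutator subgroups for stable and for infinite simple C\*-algebras were studied in [HS].

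Proposition 4.1 is essentially known. It rests on [Hi, SW], the passage from stable to properly infinite algebras is due to Cortiñas and Phillips [CP], and the hermitian step is Karoubi's induction; see also [KW]. These results concern infinite matrix groups and hyperbolic forms. The new steps here are 3.2, 4.2 and 4.3, which reach positive definite forms and the groups of the algebra itself.

(iv) Comparing $BG^\delta$ with $BG$ is the subject of the Friedlander–Milnor conjecture [Mil]. For finite-dimensional Lie groups it requires finite coefficients, whereas 2.3 holds integrally. The idea of fragmenting chains of $S(G)$ comes from the work of Mather and Thurston on diffeomorphism groups [Th]. Bökstedt, Brun and Dupont used subdivision to compare $O(n)$ with $O(1,n)$ [BBD].

(v) Szabó recently proved $K_1$-injectivity for essential commutants of absorbing representations [Sz], which extends the description of $\pi_0$ in the norm topology. Those algebras are properly infinite, so 2.3 applies to them. General properly infinite algebras need not be $K_1$-injective [RRT], so in 2.3 one cannot replace $G$ by its stabilization. The proof above uses only a stability property of the fibre $S(G)$.

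## References

[BBD] M. Bökstedt, M. Brun and J. Dupont, *Homology of $O(n)$ and $O^1(1,n)$ made discrete: an application of edgewise subdivision*, J. Pure Appl. Algebra **123** (1998).

[Bl] B. Blackadar, *K-theory for operator algebras*, 2nd ed., Cambridge Univ. Press, 1998.

[CH] J. Cuntz and N. Higson, *Kuiper's theorem for Hilbert modules*, Contemp. Math. **62** (1987).

[CP] G. Cortiñas and N. C. Phillips, *Algebraic K-theory and properly infinite C\*-algebras*, arXiv:1402.3197.

[HH] J.-C. Hausmann and D. Husemoller, *Acyclic maps*, Enseign. Math. **25** (1979).

[Hi] N. Higson, *Algebraic K-theory of stable C\*-algebras*, Adv. Math. **67** (1988).

[HM] P. de la Harpe and D. McDuff, *Acyclic groups of automorphisms*, Comment. Math. Helv. **58** (1983).

[HS] P. de la Harpe and G. Skandalis, *Sur la simplicité essentielle du groupe des inversibles et du groupe unitaire dans une C\*-algèbre simple*, J. Funct. Anal. **62** (1985).

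[Ka] M. Karoubi, *Le théorème fondamental de la K-théorie hermitienne*, Ann. of Math. **112** (1980).

[Kas] G. G. Kasparov, *Hilbert C\*-modules: theorems of Stinespring and Voiculescu*, J. Operator Theory **4** (1980).

[KW] M. Karoubi and M. Wodzicki, *Algebraic and Hermitian K-theory of $\mathcal K$-rings*, Q. J. Math. **64** (2013).

[Mil] J. Milnor, *On the homology of Lie groups made discrete*, Comment. Math. Helv. **58** (1983).

[Min] J. A. Mingo, *K-theory and multipliers of stable C\*-algebras*, Trans. Amer. Math. Soc. **299** (1987).

[PS] A. Pressley and G. Segal, *Loop groups*, Oxford Univ. Press, 1986.

[RRT] A. G. Ravnanger, M. Rørdam and R. Toyota, *Proper infiniteness does not imply $K_1$-injectivity*, arXiv:2612.11305.

[SW] A. Suslin and M. Wodzicki, *Excision in algebraic K-theory*, Ann. of Math. **136** (1992).

[Sz] G. Szabó, *The uniqueness theorem for Kasparov theory*, arXiv:2601.23029.

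[Th] W. Thurston, *Foliations and groups of diffeomorphisms*, Bull. Amer. Math. Soc. **80** (1974).

[Zh] S. Zhang, *Factorizations of invertible operators and K-theory of C\*-algebras*, Bull. Amer. Math. Soc. **28** (1993), 75–83.
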